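\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{rhp}{Riemann--Hilbert Problem}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\let\Re\undefined\DeclareMathOperator{\Re}{Re}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

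\title[Computing soliton gasses in polylogarithmic time]{Computation of soliton gasses on the entire $(x,t)$-plane in polylogarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the evaluation of Korteweg--de Vries and modified Korteweg--de Vries soliton gasses supported on finitely many bands and superimposed with finitely many solitons. At large times, the available Riemann--Hilbert methods lose accuracy in the transition regions between modulated and unmodulated waves. We give one method for all $(x,t)\in\mathbb{R}^2$ and prove that, with $T=2+|x|+|t|$, a least-squares problem with $\mathrm{O}(p\log T)$ unknowns yields the solution with error at most $T^C(4/5)^p$. The cost of accuracy $\epsilon$ is therefore polynomial in $\log(T/\epsilon)$. The density may have arbitrary integrable power behavior at the band endpoints and at finitely many interior points. The method rests on an a priori bound from a Hardy space energy estimate, and on a Wronskian identity that turns this bound into stability.
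\end{abstract}

\maketitle

\section{Introduction}

Soliton gasses, introduced by Zakharov \cite{Zakharov}, describe wave fields made of very many interacting solitons; see \cite{Suret} for a survey. A deterministic model of such a field is a primitive potential \cite{DZZ}, in which the discrete eigenvalues have merged into bands. These potentials solve Riemann--Hilbert problems (RHPs), and their long-time behavior was determined for one pair of bands in \cite{GGJM,GGJMM}. We are concerned with computing them for the Korteweg--de Vries (KdV) and focusing modified KdV (mKdV) equations
\[
u_t+6uu_x+u_{xxx}=0,\qquad u_t+6u^2u_x+u_{xxx}=0 .
\]

The best existing methods are due to Ballew, Bilman, and Trogdon. In \cite{BBT25}, they compute KdV gasses on many bands outside a wedge in the half-plane $t\geq0$, for densities with endpoint exponents $\pm\frac12$. In \cite{BBT26}, they enter the wedge, add the mKdV equation, and indicate how other exponents could be handled. What remains are the transition regions about the critical rays, where a moving endpoint of the $g$-function collides with a band endpoint. Accuracy there deteriorates as $t\to\infty$, and the problem is left open in \cite{BBT26}. Elsewhere, the accuracy of these methods is demonstrated by experiment. The general convergence theory of Olver and Trogdon \cite{OT} takes as input uniform bounds on inverse singular integral operators or on solutions, and these usually come from an asymptotic analysis of each region.

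In this article, we give a method that covers every $(x,t)\in\mathbb{R}^2$, including the transition regions and negative times, and we prove that it converges geometrically (Theorem~\ref{t:main}). Its cost is polynomial in the number of digits of $(x,t)$ and of the requested accuracy. It admits general endpoint behavior, singularities inside the bands, solitons embedded in the bands, and mKdV gasses containing both solitons and anti-solitons. No Airy, Bessel, Laguerre, or Painlev\'e model problem is needed.

Several ingredients are known. The $g$-function \cite{DVZ} and the matrix factorizations are those of \cite{GGJM,BBT25,BBT26}. Local solutions given by Cauchy integrals are noted in \cite{BBT25,BBT26}, and the flipping of residue conditions goes back to \cite{DKKZ}. Geometric grading \cite{GB}, least-squares matching of local expansions \cite{BB}, regularization \cite{AH}, and the discretization of potentials \cite{Totik} are standard tools. Piorkowski \cite{Piorkowski} used a priori bounds in place of local parametrices to obtain asymptotics of orthogonal polynomials. The new steps are the bound of Proposition~\ref{p:apriori}, valid for all $(x,t)$, and the stability estimate of Lemma~\ref{l:stable}. Our results are theoretical, and the method has not been implemented.

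\subsection{Riemann--Hilbert definition of the soliton gasses}
Let $0<a_1<b_1<\dots<a_n<b_n$ and $\Sigma:=\bigcup_j[a_j,b_j]$. Let $Z\subset\Sigma$ be a finite set containing all band endpoints, and let $r>0$ on $\Sigma\setminus Z$. Write $D(z,h)$ for the open disk with center $z$ and radius $h$. We assume that there are $c_0\in(0,1)$, $C_0>0$, and $\gamma\in[0,1)$ such that, for each $s\in\Sigma\setminus Z$ and $d=\dist(s,Z)$,
\begin{equation}\label{assume}
r\text{ extends analytically to }D(s,c_0d),\quad\text{where}\quad C_0^{-1}d^{C_0}\leq|r|\leq C_0d^{-\gamma}.
\end{equation}
This includes $r=f_j(z)(z-a_j)^{\alpha_j}(b_j-z)^{\beta_j}$ with $f_j$ analytic and positive on $[a_j,b_j]$ and any $\alpha_j,\beta_j>-1$. It also allows logarithmic factors, as well as jumps, zeros, and singularities at interior points of $Z$.

Solitons are specified by distinct $\kappa_1,\dots,\kappa_N>0$, which may lie on $\Sigma$, and by norming constants $\chi_j>0$. Put
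\[
\dd\mu:=\frac{r(s)}{2\pi}\mathbf{1}_\Sigma(s)\,\dd s+\sum_{j=1}^N\chi_j\delta_{\kappa_j},\qquad
\dd\nu:=\ee^{-2\theta(s;x,t)}\dd\mu,\qquad\theta(z;x,t):=xz-4tz^3,
\]
and let $a$ and $b$ be the smallest and largest points of $\supp\mu$. For KdV, set $\omega\equiv1$. For mKdV, let $\omega$ be a locally constant function on $\supp\mu$ with values $\ii$ (solitons) and $-\ii$ (anti-solitons). Below, $\sigma_1$ and $\sigma_3$ are the usual Pauli matrices.

\begin{rhp}[Soliton gas with solitons]\label{rhp}
Given $(x,t)\in\mathbb{R}^2$, find a row vector $\bY(z)=\begin{bmatrix}y_1(z)&y_2(z)\end{bmatrix}$ such that:
\begin{itemize}
\item[]\textbf{Analyticity:} $\bY$ is analytic off $\pm\supp\mu$, and $y_2$ is analytic for $\Re z>0$.
\item[]\textbf{Jump and residue conditions:} $y_1(z)-\int\frac{\omega(s)y_2(s)}{z-s}\dd\nu(s)$ extends analytically to $\Re z>0$.
\item[]\textbf{Normalization:} $\bY(z)\to\begin{bmatrix}1&1\end{bmatrix}$ as $z\to\infty$.
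\item[]\textbf{Symmetry condition:} $\bY(-z)=\bY(z)\sigma_1$.
\end{itemize}
\end{rhp}

The second condition fixes the behavior of $\bY$ at the points of $Z$ and at the poles. On the rest of $\Sigma$, it says that the boundary values from above and below satisfy
\begin{equation}\label{jump}
\bY^+=\bY^-\begin{bmatrix}1&0\\-\ii\omega r\ee^{-2\theta}&1\end{bmatrix}.
\end{equation}
The soliton gas is
\begin{equation}\label{recover}
u=\lim_{z\to\infty}2z^2(y_1y_2-1)\quad\text{(KdV)},\qquad u=2\Im\lim_{z\to\infty}z(y_1-1)\quad\text{(mKdV)}.
\end{equation}
For KdV, this is the rotated problem of \cite{BBT25}. For mKdV, if $\mathbf{M}$ is the rotated $2\times2$ solution of \cite{BBT26}, then $\bY=\begin{bmatrix}1&-\ii\end{bmatrix}\mathbf{M}\operatorname{diag}(1,\ii)$, and \eqref{recover} agrees with the formula used there. By Liouville's theorem, the problem is equivalent to $\bY=\begin{bmatrix}f(-z)&f(z)\end{bmatrix}$ with
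\begin{equation}\label{IE}
f(z)=1-\int\frac{\omega(s)f(s)}{z+s}\,\dd\nu(s).
\end{equation}
For KdV gasses generated by general measures through equations of this kind, see \cite{Rybkin}.

\begin{theorem}\label{t:main}
Fix $\mu$ and $\omega$ as above. There is a constant $C$ such that the following hold for every $(x,t)\in\mathbb{R}^2$, with $T:=2+|x|+|t|$.
\begin{enumerate}
\item For every even $p\geq2$, the least-squares problem \eqref{LS} has at most $Cp\log T$ unknowns and equations, and its output $u_p$ satisfies
\[
|u_p-u(x,t)|\leq T^C(4/5)^p .
\]
\item Let $0<\epsilon<\frac12$ and $\Lambda:=\log(T/\epsilon)$. Then $u(x,t)$ can be computed to within $\epsilon$ with at most $C\Lambda^6$ operations on numbers of at most $C\Lambda$ bits.
\end{enumerate}
\end{theorem}

An operation is an arithmetic operation, a comparison, or an evaluation of an elementary function or of $r$. The data are assumed to be available to the working precision.

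\subsection{From local solutions to stable numerical approximations}
When a method converges geometrically, losing a factor $T^C$ costs only $\mathrm{O}(\log T)$ further terms. We therefore do not need the asymptotics of $\bY$, only its size up to powers of $T$. Nor do we need a special model at a singular point. In a disk of radius $T^{-2}$ all exponentials are essentially constant, so a Cauchy integral is an adequate local solution. Geometric grading reaches that scale in $\mathrm{O}(\log T)$ steps, however the singular points are arranged.

Throughout, $C$ and $c$ are positive constants that depend only on $\mu$ and $\omega$ and may change from line to line. Since $T\geq2$, a power $T^C$ absorbs constant factors. We set
\[
\tau(z):=\min(1,|\Im z|),\qquad\delta(z):=\min(1,|\Re z|,|\Im z|).
\]
The next lemma allows us to prove all bounds away from the coordinate axes.

\begin{lemma}\label{l:remove}
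Let $V$ be analytic in $D(z_0,h)$, where $cT^{-2}\leq h\leq C$. If $|V|\leq(T/\delta)^C$ wherever $\delta>0$, then $|V|\leq T^C$ in $D(z_0,0.9h)$, with a larger $C$.
\end{lemma}

\begin{proof}
The function $\log|V|$ is subharmonic, and the mean of $\log(1/\delta)$ over any disk of radius $h/10$ is at most $C\log T$.
\end{proof}

\section{Computing soliton gasses}

\subsection{The $g$-function}
We use the $g$-function of a nearby point $(x_*,t)$. This freedom means that the moving endpoint never has to be found exactly.

\begin{proposition}\label{p:g}
For each $(x,t)$ there are $x_*$ with $|x-x_*|\leq1$, a number $\alpha\in[a_1,b_n]$, and a positive absolutely continuous measure $\lambda$ of mass at most $CT$ with the following properties. The measure lives on a set $E$, which is the closure of either $\Sigma\cap(\alpha,\infty)$ or $\Sigma\cap(0,\alpha)$. The functions
\begin{equation}\label{g}
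g(z):=\int\log\frac{z-s}{z+s}\,\dd\lambda(s),\qquad G:=-\Re g,\qquad\varphi(z):=\theta(z;x_*,t)-g(z)
\end{equation}
satisfy:
\begin{enumerate}
\item[(i)] $|G(z)-G(z')|\leq CT|z-z'|^{1/2}$ for $|z|,|z'|\leq20b$.
\item[(ii)] $\Re\varphi=0$ on $E$ and $\Re\varphi\geq0$ on $\Sigma$.
\item[(iii)] Let $s\in\Sigma$ and $d=\dist(s,Z\cup\{\alpha\})>0$. In $D(s,cd)$, we have $\Re\varphi\leq0$ if $s\in E$, and $\Re\varphi\geq0$ if $s\notin E$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: building blocks.} Let $\sigma=1$ if $t\geq0$ and $\sigma=-1$ otherwise. For $\alpha\in\Sigma$, cut $\Sigma$ at $\alpha$. Keep the right part if $\sigma=1$ and the left part if $\sigma=-1$. Write the kept part as $[e_1,e_2]\cup\dots\cup[e_{2m-1},e_{2m}]$, where the cut band may be a single point, and put $e_0=0$. Let $R(z)\sim z^{2m}$ be the square root of $\prod_{i=1}^{2m}(z^2-e_i^2)$ that is analytic off these intervals and their reflections. Define
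\begin{equation}\label{psi}
\psi_\alpha'(z):=-12\sigma(z^2-\alpha^2)\frac{q(z^2)}{R(z)},\qquad\int_{e_{2k-2}}^{e_{2k-1}}\psi_\alpha'(s)\,\dd s=0,\quad k=1,\dots,m,
\end{equation}
where $q$ is monic of degree $m$. In each gap $(e_{2k-2},e_{2k-1})$, the factor $(z^2-\alpha^2)/R$ is real and of one sign. So if a real polynomial $q$ meets the $m$ conditions, then $q(z^2)$ vanishes somewhere in every gap (compare \cite[Lemma 2.4]{BBT26}). This is impossible for a nonzero polynomial of degree less than $m$. Hence the monic $q$ exists, is unique, and has exactly one zero for each gap.

As $\alpha$ ranges over one closed band, the other $2m-1$ endpoints are fixed and distinct, and
\[
\left|\frac{z^2-\alpha^2}{R(z)}\right|=|z^2-\alpha^2|^{1/2}\prod_{\text{other }e_i}|z^2-e_i^2|^{-1/2}.
\]
The entries of the linear system for $q$ are therefore H\"older continuous in $\alpha$ with exponent $\frac12$, up to both ends of the band. By compactness, the inverse of the system is bounded. Thus the coefficients of $q$ are H\"older continuous too, and
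\begin{equation}\label{psi-bound}
|\psi_\alpha'(z)|\leq C\dist(z,\pm Z)^{-1/2},\qquad|z|\leq20b.
\end{equation}
The expansion $\psi_\alpha'=-12\sigma z^2+v(\alpha)+\mathrm{O}(z^{-2})$ defines a real function $v$ with the same H\"older continuity. We fix the antiderivative by $\psi_\alpha=\theta(z;v(\alpha),\sigma)+\mathrm{O}(z^{-1})$. One more block, $\psi_0=\theta(z;-1,0)+\mathrm{O}(z^{-1})$, is defined in the same way, with all bands kept and with $-12\sigma(z^2-\alpha^2)$ replaced by $-1$.

Let $\psi$ be any block. The zeros of $q(z^2)$ alternate with the kept intervals, and the prefactor in \eqref{psi} is nonpositive on those intervals. Hence $(\psi')^\pm=\pm\ii|\psi'|$ there. By Cauchy's formula, $\theta-\psi$ has the form of $g$ in \eqref{g}, with $\dd\lambda=|\psi'|\,\dd s/\pi$. The function $\Re\psi$ vanishes at $0$ and is constant on each kept interval, so by the gap conditions it vanishes on all of them. If $\sigma=1$, then $\psi_\alpha'$ changes sign once on $(0,\alpha)$, from $+$ to $-$. If $\sigma=-1$, then $\psi_\alpha'>0$ on $(\alpha,\infty)$. In both cases $\Re\psi_\alpha\geq0$ on the discarded side of $\alpha$.

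\emph{Step 2: signs off the axis.} Let $s$ and $d$ be as in (iii). Suppose first that $s$ is kept. Up to a constant, $\psi'$ is a product of boundedly many factors $z-e$ and $(z-e)^{\pm1/2}$ with $|e-s|\geq d$. For small $c$, its argument in the upper half of $D(s,cd)$ is therefore within $\pi/4$ of $\pi/2$. So $\partial_y\Re\psi=-\Im\psi'<0$ there, where $y=\Im z$. This gives $\Re\psi\leq0$ in the upper half-disk, and in the lower one by reflection.

Suppose next that $s$ is discarded. By the sign pattern above, $\Re\psi$ is nonnegative and decreases away from $s$ on at least one of $[s-d/2,s]$ and $[s,s+d/2]$. Call this interval $I$. On $D(s,d/2)$, the modulus of $(z^2-\alpha^2)/R$ varies by a bounded factor. All norms on polynomials of degree at most $2n$ are equivalent, so after rescaling
\[
\Re\psi(s)\geq\int_I|\psi'|\geq c\,d\sup_{D(s,d/2)}|\psi'| .
\]
Hence $\Re\psi\geq0$ in $D(s,cd)$.

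\emph{Step 3: assembly.} For $b_j<\alpha<a_{j+1}$, define $\psi_\alpha$ and $v(\alpha)$ by linear interpolation between $\alpha=b_j$ and $\alpha=a_{j+1}$. These two blocks keep the same bands, apart from one point. Now $v$ is H\"older continuous on $[a_1,b_n]$. Let $\alpha_{\rm all}$ be the end of this interval at which all bands are kept, and let $\alpha_{\rm none}$ be the other end. With $\beta\geq0$, take one of
\begin{equation}\label{cases}
\begin{aligned}
\varphi&=|t|\psi_{\alpha_{\rm all}}+\beta\psi_0,&\quad x_*&=|t|v(\alpha_{\rm all})-\beta,\\
\varphi&=|t|\psi_{\alpha},&x_*&=|t|v(\alpha),\\
\varphi&=|t|\psi_{\alpha_{\rm none}}+\beta z,&x_*&=|t|v(\alpha_{\rm none})+\beta .
\end{aligned}
\end{equation}
By the intermediate value theorem, every real $x_*$ occurs. We take any choice with $|x-x_*|\leq1$, so that $\beta\leq CT$. The positivity of $\lambda$ and the signs in (ii) and (iii) are preserved by these nonnegative combinations. The mass bound and (i) follow from \eqref{psi-bound}.
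\end{proof}

\begin{remark}
The transition regions are those in which $\alpha$ is close to some $a_j$ or $b_j$. The constants above are uniform there. We have used neither an ordering of the critical rays nor the uniqueness of $\alpha$.
\end{remark}

\subsection{A priori bounds}
For KdV we need a second vector, $\bY^\sharp:=\partial_x\bY+z\bY\sigma_3$. Differentiating \eqref{IE} gives
\[
y_1^\sharp(z)-\int\frac{y_2^\sharp(s)}{z-s}\,\dd\nu(s)=z+\int f\,\dd\nu ,
\]
so $\bY^\sharp$ meets every condition of Riemann--Hilbert Problem~\ref{rhp} except the normalization. For mKdV, we set $\bY^\sharp:=0$. Define
\[
\bPhi:=\bY\ee^{g\sigma_3},\qquad\bPhi^\sharp:=\bY^\sharp\ee^{g\sigma_3}.
\]

\begin{proposition}\label{p:apriori}
Riemann--Hilbert Problem~\ref{rhp} has a unique solution, and
\[
|\bPhi(z)|+|\bPhi^\sharp(z)|\leq\big(T/\delta(z)\big)^C\qquad\text{for }|z|\leq20b,\ \delta(z)>0 .
\]
\end{proposition}

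\begin{proof}
By symmetry, we may assume $\Re z>0$, where $G\geq0$. Let $H^2$ be the Hardy space of this half-plane, with $\|k\|^2=\frac1{2\pi}\int|k(\ii y)|^2\dd y$. Its reproducing kernel is $1/(z+\bar s)$, so $|k(z)|\leq\|k\|/\sqrt{2\Re z}$. Write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$.

We replace $\omega$ in \eqref{IE} by $w(s):=\omega(s)\ee^{-2\xi s}$, keeping $\nu$ and $g$ fixed. This amounts to replacing $x$ by $x+\xi$. For KdV, we allow all complex $\xi$ with $|\xi|\leq1/(8b)$, so that $\Re w\geq\frac12$ and $|w|\leq2$. For mKdV, we take $\xi=0$.

\emph{Step 1: a test function.} For each integer $k$ with $1\leq k\leq\lambda(E)$, let $s_k$ be the least point with $\lambda((0,s_k])=k$. Define the Blaschke product
\[
B(z):=\prod_k\frac{z-s_k}{z+s_k}\,\prod_{j=1}^N\frac{z-\kappa_j}{z+\kappa_j}.
\]
The distribution functions of $\lambda$ and $\sum_k\delta_{s_k}$ differ by at most $1$. For $|z|\leq20b$, the supremum and the total variation of $s\mapsto\log|(z+s)/(z-s)|$ on $[a,b]$ are at most $C\log(2/\tau(z))$. Integration by parts gives
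\begin{equation}\label{Blaschke}
(\tau(z)/2)^C\leq|B(z)|\ee^{G(z)}\leq(2/\tau(z))^C .
\end{equation}
For $s>0$, each factor of $|B(s+\ii y)|$ increases with $y>0$. Taking $y=bT^{-2}$ and using (i) and (ii), we obtain $|B(s)|\leq T^C\ee^{-G(s)}\leq T^C\ee^{\theta(s)}$ on $\Sigma$, with a larger $C$ in the last term. Also $B(\kappa_j)=0$. Finally, $B$ has at most $CT$ factors, each differing from $1$ by a function of bounded $H^2$ norm. Therefore
\[
J:=\|1-B\|+\|B\|_\nu\leq T^C .
\]

\emph{Step 2: the energy estimate.} Let $f$ solve \eqref{IE}, and put $\hat f:=1-f\in H^2$. The reproducing property gives
\begin{equation}\label{weak}
\langle\hat f,k\rangle=\int wf\,\bar k\,\dd\nu,\qquad k\in H^2 .
\end{equation}
Choosing $k=B-f=\hat f-(1-B)$ and taking real parts, we find
\[
\|\hat f\|^2+\int\Re w\,|f|^2\dd\nu\leq2J\big(\|\hat f\|+\|f\|_\nu\big).
\]
For KdV, the left side controls both norms. For mKdV, $\Re w=0$ and we need a second test function. Let $B_1$ be $\pm1$ times a Blaschke product with one zero in each gap of $\supp\mu$ across which $\omega$ changes sign. Choose the sign so that $-\ii\omega B_1\geq c$ on $\supp\mu$. Then $k=B_1(B-f)$ in \eqref{weak} gives
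\[
c\|f\|_\nu^2\leq\|\hat f\|\big(\|\hat f\|+J\big)+J\|f\|_\nu .
\]
In both cases, we conclude that
\begin{equation}\label{energy}
\|\hat f\|+\|f\|_\nu\leq CJ\leq T^C .
\end{equation}
For the homogeneous equation, the same computation applies with $\hat f=-f$, $B=0$, and $J=0$, and it gives $f=0$. The integral operator in \eqref{IE} is compact on $L^2(\nu)$. Hence $f$ exists, is unique, and depends analytically on $\xi$.

\emph{Step 3: the second column.} For $0<\Re z\leq a/(2T)$, the mass bound gives $G\leq C$, and so $|f|\ee^G\leq T^C(1+(\Re z)^{-1/2})$. Let $M$ be the maximum of $|f|\ee^G$ on $E$, with $M=0$ if $E$ is empty. The function $\log|f|+G$ is continuous, is subharmonic off $E$, and tends to $0$ at infinity. By the maximum principle,
\[
|f|\ee^G\leq\max(M,T^C)\qquad\text{for }\Re z\geq a/(2T).
\]
Suppose that $M$ is the larger term and is attained at $s_0\in E$. By (i), $|f|\leq CM\ee^{-G(s_0)}$ in $D(s_0,a/(2T^2))$. By Cauchy's estimate, $|f(s)|\geq\frac12M\ee^{-G(s_0)}$ on an interval $|s-s_0|\leq cT^{-2}$. On this interval, $\ee^{-2\theta(s)}\geq c\,\ee^{2G(s_0)}$ by (ii), and its $\mu$-measure is at least $T^{-C}$ by \eqref{assume}. Thus $M^2\leq T^C\|f\|_\nu^2$. With \eqref{energy}, this proves $|f(z)|\ee^{G(z)}\leq(T/\delta(z))^C$.

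\emph{Step 4: the first column.} In \eqref{weak}, take $k(s)=(B(s)-B(\bar z))/(s-\bar z)$, for which $\|k\|\leq2/\sqrt{2\Re z}$. By \eqref{IE},
\[
B(z)\big(f(-z)-1\big)=\langle\hat f,k\rangle-\int\frac{w(s)f(s)B(s)}{s-z}\,\dd\nu(s).
\]
The right side is at most $(T/\delta(z))^C$ in modulus. The lower bound in \eqref{Blaschke} now gives $|f(-z)|\ee^{-G(z)}\leq(T/\delta(z))^C$.

Steps 3 and 4 bound $\bPhi$. For KdV they hold uniformly in $\xi$, so Cauchy's estimate in $\xi$ bounds $(\partial_x\bY)\ee^{g\sigma_3}$, and hence $\bPhi^\sharp$.
\end{proof}

\subsection{Cells and local solutions}\label{s:cells}
Let $S:=\pm(Z\cup\{\alpha,\kappa_1,\dots,\kappa_N\})$. Fix $K\geq2$ so that $1/K$ is less than both $c_0$ and the constant $c$ in (iii). Let $h_0:=c_1T^{-2}$, where the constant $c_1$ is so small that $(K+2)c_1<a/2$ and the $\kappa_j$ are more than $4c_1$ apart.

Start from the square of side $12b$ centered at $0$, with sides parallel to the axes. Repeatedly split a square $Q$, with center $z_Q$ and side $h_Q$, into nine equal squares whenever
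\[
z_Q\in\mathbb{R},\qquad h_Q>h_0,\qquad\dist(z_Q,S)<Kh_Q .
\]
We call the resulting squares \emph{cells}. At most $(2K+1)|S|$ squares of each size are split. So there are at most $C\log T$ cells, and $h_0/3<h_Q\leq4b$. Put $D_Q:=D(z_Q,h_Q)$. If $z_Q\notin\mathbb{R}$, then $D_Q$ misses the real axis. A cell with $z_Q\in\mathbb{R}$ is \emph{regular} if $\dist(z_Q,S)\geq Kh_Q$. Otherwise it is \emph{singular}, and then $h_Q\leq h_0$.

We define a matrix $\bL_Q$ on $D_Q\setminus\mathbb{R}$ for each cell. For a regular cell, let $\rho(z):=\omega(z_Q)r(z)\ee^{-2(x-x_*)z}$ if $z_Q\in\Sigma$, and $\rho:=0$ otherwise.
\begin{enumerate}
\item[(a)] If $z_Q\notin\mathbb{R}$, then $\bL_Q:=\mathbb{I}$.
\item[(b)] If $Q$ is regular, $z_Q\geq0$, and $z_Q\notin E$, then $\bL_Q:=\mathbb{I}$ for $\Im z>0$, and
\[
\bL_Q:=\begin{bmatrix}1&0\\-\ii\rho\ee^{-2\varphi}&1\end{bmatrix}\ee^{\ii\Omega_Q\sigma_3}\quad\text{for }\Im z<0,\qquad\Omega_Q:=2\pi\lambda((z_Q,\infty)).
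\]
\item[(c)] If $Q$ is regular and $z_Q\in E$, then
\[
\bL_Q:=\begin{bmatrix}1&-\ii\ee^{2\varphi}/\rho\\0&1\end{bmatrix}\quad\text{for }\Im z>0,\qquad
\bL_Q:=\begin{bmatrix}\ee^{2\varphi}&-\ii/\rho\\-\ii\rho&0\end{bmatrix}\quad\text{for }\Im z<0 .
\]
\item[(d)] If $Q$ is singular and $z_Q>0$, then, with $g_Q:=-G(z_Q)$,
\[
\bL_Q:=\ee^{(g_Q-g)\sigma_3}\begin{bmatrix}1&0\\-\mathcal{C}_Q&1\end{bmatrix}\mathbf{N}_Q,\qquad
\mathcal{C}_Q(z):=\int_{\Sigma\cap D_Q}\frac{\omega(s)r(s)\ee^{2g_Q-2\theta(s)}}{2\pi(z-s)}\,\dd s .
\]
Here $\mathbf{N}_Q:=\mathbb{I}$ unless some $\kappa_j$ lies within $2h_Q$ of $z_Q$. That case is treated in Section~\ref{s:solitons}.
\item[(e)] If $z_Q<0$, then $\bL_Q(z):=\sigma_1\bL_{-Q}(-z)\sigma_1$.
\end{enumerate}

\begin{lemma}\label{l:local}
For every cell, $\det\bL_Q=1$ and $|\bL_Q^{\pm1}|\leq T^C\tau^{-2}$. The functions $\bV_Q:=\bPhi\bL_Q$ and $\bPhi^\sharp\bL_Q$ extend analytically to $D_Q$, and they are bounded by $T^C$ in $D(z_Q,0.9h_Q)$.
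\end{lemma}

\begin{proof}
The determinants equal $1$ by inspection, so $\bL_Q^{-1}$ has the same size as $\bL_Q$. The arguments for $\bPhi$ and $\bPhi^\sharp$ are identical. Case (a) is immediate, and (e) follows by symmetry.

In cases (b) and (c), the bound on $\bL_Q$ follows from (iii) and from \eqref{assume}, which gives $|\rho|^{\pm1}\leq T^C$ when $z_Q\in\Sigma$. In case (b), $g^+-g^-=\ii\Omega_Q$ on $D_Q\cap\mathbb{R}$, so \eqref{jump} shows that $\bV_Q^+=\bV_Q^-$. In case (c), $g^++g^-=2\theta(\cdot\,;x_*,t)$ there. Using \eqref{jump}, both boundary values of $\bV_Q$ equal
\[
\begin{bmatrix}y_1^+\ee^{g^+}&-\ii\,y_1^-\ee^{g^-}/\rho\end{bmatrix}.
\]
Morera's theorem gives analyticity in both cases.

In case (d), (i) gives $|g_Q-\Re g|\leq C$ in $D_Q$. With (ii), this gives $g_Q-\theta\leq C$ on $\Sigma\cap D_Q$, and hence $|\mathcal{C}_Q|\leq C/\tau$. Before multiplication by $\mathbf{N}_Q$, the vector $\bV_Q$ is
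\begin{equation}\label{v}
\begin{bmatrix}v_1&v_2\end{bmatrix}=\begin{bmatrix}y_1\ee^{g_Q}-\mathcal{C}_Q\,y_2\ee^{-g_Q}&\ y_2\ee^{-g_Q}\end{bmatrix}.
\end{equation}
The quotient $(y_2(s)-y_2(z))/(z-s)$ is analytic in $z$. The jump and residue conditions therefore show that \eqref{v} is analytic in $D_Q$, apart from a possible simple pole of $v_1$ at some $\kappa_j$. Section~\ref{s:solitons} removes this pole with a factor $\mathbf{N}_Q$ of determinant $1$ and size at most $C/\tau$.

In every case, the final bound follows from Proposition~\ref{p:apriori} and Lemma~\ref{l:remove}.
\end{proof}

We regard the exterior of the initial square as one more cell, $Q=\infty$, with $\bL_\infty:=\mathbb{I}$ and $\bV_\infty:=\bPhi$. The functions $\bPhi$ and $\bPhi^\sharp$ are analytic for $|z|>b$. By Lemma~\ref{l:remove}, they are bounded by $T^C$ for $2b\leq|z|\leq15b$. Write the first entry of $\bPhi$ as
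\[
\Phi_1(z)=1+A_1z^{-1}+A_2z^{-2}+\cdots .
\]
Since $g$ is odd, the second entry is $\Phi_1(-z)$. Since $g$ has real Laurent coefficients, \eqref{recover} becomes
\begin{equation}\label{uA}
u=4A_2-2A_1^2\quad\text{(KdV)},\qquad u=2\Im A_1\quad\text{(mKdV)}.
\end{equation}

\subsection{The least-squares problem}
Let $p\geq2$ be even. We approximate $\bV_Q$ and $\bV_\infty$ by
\[
\bP_Q(z):=\sum_{k=0}^{p-1}\bc_{Q,k}\Big(\frac{z-z_Q}{0.8h_Q}\Big)^k,\qquad
\bP_\infty(z):=\begin{bmatrix}F(z)&F(-z)\end{bmatrix},\quad F(z):=1+\sum_{k=1}^pc_{\infty,k}\Big(\frac{3b}{z}\Big)^k .
\]
The unknowns $\bc_{Q,k}\in\mathbb{C}^{1\times2}$ and $c_{\infty,k}\in\mathbb{C}$ are collected in a vector $\bc$.

An \emph{edge} is a segment shared by two cells $Q$ and $Q'$. It is a full side of the smaller one, so there are at most $C\log T$ edges. At the $p$ Gauss--Legendre nodes of each edge, we form the residual
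\begin{equation}\label{residual}
\bP_Q\bL_Q^{-1}-\bP_{Q'}\bL_{Q'}^{-1}.
\end{equation}
Together, these residuals make up a vector $\bH\bc-\bd$. With $\eta:=0.79^p$ and Euclidean norms, we solve
\begin{equation}\label{LS}
\min_{\bc}\ \|\bH\bc-\bd\|^2+\eta^2\|\bc\|^2 .
\end{equation}
The output $u_p$ is given by \eqref{uA} with $A_1$ and $A_2$ replaced by $\tilde A_1:=3b\,c_{\infty,1}$ and $\tilde A_2:=9b^2c_{\infty,2}$.

Each edge is either vertical and bisected by $\mathbb{R}$, or at distance at least $h_0/6$ from $\mathbb{R}$. For even $p$, the zeros of the $p$th Legendre polynomial have modulus at least $c/p$ \cite[Theorem 6.21.2]{Szego}. Every node thus has $\tau\geq cT^{-2}/p$. By Lemma~\ref{l:local} and the bounds on the exterior cell,
\begin{equation}\label{nodes}
|\bL_Q^{\pm1}|+|\bPhi|+|\bPhi^\sharp|\leq(Tp)^C\qquad\text{at all nodes on }\partial Q .
\end{equation}

\section{Nonlinear superposition with solitons}\label{s:solitons}
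Proposition~\ref{p:apriori} already accounts for the solitons, and the disk of a regular cell contains no pole. It remains to define $\mathbf{N}_Q$ for a singular cell with $|\kappa_j-z_Q|<2h_Q$. There is at most one such $j$. If $\kappa_j\in D_Q$, the function $v_1$ in \eqref{v} has residue $n_jv_2(\kappa_j)$ at $\kappa_j$, where
\[
n_j:=\omega(\kappa_j)\chi_j\ee^{2g_Q-2\theta(\kappa_j)} .
\]
This holds whether or not $\kappa_j\in\Sigma$. The number $n_j$ may be exponentially large or small. We therefore set
\[
\mathbf{N}_Q:=\begin{bmatrix}1&0\\-\dfrac{n_j}{z-\kappa_j}&1\end{bmatrix}\quad\text{if }|n_j|\leq1,\qquad
\mathbf{N}_Q:=\begin{bmatrix}z-\kappa_j&-\dfrac1{n_j}\\[1.5ex]0&\dfrac1{z-\kappa_j}\end{bmatrix}\quad\text{if }|n_j|>1 .
\]
In both cases, $\det\mathbf{N}_Q=1$ and $|\mathbf{N}_Q|\leq C/\tau$, and the residues of $\begin{bmatrix}v_1&v_2\end{bmatrix}\mathbf{N}_Q$ at $\kappa_j$ cancel. If $\kappa_j\notin D_Q$, then $\mathbf{N}_Q$ is itself analytic in $D_Q$. This completes the proof of Lemma~\ref{l:local}.

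\section{Convergence and performance}

\subsection{Convergence}

\begin{lemma}[Consistency]\label{l:consistent}
There is a vector $\bc_*$ with $\|\bc_*\|\leq T^C$ and $\|\bH\bc_*-\bd\|\leq(Tp)^C\eta$.
\end{lemma}

\begin{proof}
Take the truncated Taylor series of each $\bV_Q$ and the truncated Laurent series of $\Phi_1$. By Cauchy's estimates, the $k$th coefficients in our bases are at most $T^C(8/9)^k$ and $T^C(2/3)^k$, respectively. A bounded cell lies within $h_Q/\sqrt2$ of its center, and $1/(0.9\sqrt2)<0.79$. On $\partial Q$ we therefore have $|\bP_Q-\bV_Q|\leq T^C\eta$. The same holds for $Q=\infty$, whose boundary lies in $|z|\geq6b$. Since $\bV_Q\bL_Q^{-1}=\bPhi$ for every cell, the residual \eqref{residual} equals
\[
(\bP_Q-\bV_Q)\bL_Q^{-1}-(\bP_{Q'}-\bV_{Q'})\bL_{Q'}^{-1}.
\]
The claim follows from \eqref{nodes}.
\end{proof}

The next lemma replaces a bound on an inverse operator. It requires only the vector solutions, and so it is unaffected by the points at which the KdV problem has no matrix solution.

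\begin{lemma}[Stability]\label{l:stable}
For every $\bc$,
\[
|\tilde A_1-A_1|\leq(Tp)^C\Big(\|\bH\bc-\bd\|+\eta\,(1+\|\bc\|)\Big).
\]
For KdV, the same bound holds for $|\tilde A_2-A_2|$.
\end{lemma}

\begin{proof}
Let $\bPsi$ be $\bPhi$ or $\bPhi^\sharp$. For each cell, including $Q=\infty$, form the Wronskian
\[
W_Q:=\det\begin{bmatrix}\bPsi\bL_Q\\\bP_Q-\bV_Q\end{bmatrix}.
\]
For a bounded cell, $W_Q$ is analytic and bounded by $(Tp)^C(1+\|\bc\|)$ in $D(z_Q,0.8h_Q)$. The function $W_\infty$ is analytic for $|z|>b$ and obeys the same bound for $3b\leq|z|\leq15b$. Let $\mathcal{R}$ be the coefficient of $z^{-1}$ in $W_\infty$. The integral of $W_Q$ around each bounded cell vanishes. Hence, with suitable orientations,
\begin{equation}\label{wronski}
2\pi\ii\,\mathcal{R}=\sum_{\text{edges }e}\int_e(W_Q-W_{Q'})\,\dd z ,
\end{equation}
where $Q$ and $Q'$ are the two cells that share $e$.

We replace each integral by its $p$-point Gauss rule. For a function that is analytic and bounded by $M$ in the Bernstein ellipse of parameter $\varrho>1$ about $[-1,1]$, the error of this rule is at most $C(\varrho)M\varrho^{-2p}$ \cite[Theorem 19.3]{Trefethen}. Since $1/\sqrt2+0.09<0.8$, our bounds on $W_Q$ and $W_{Q'}$ hold within distance $0.09|e|$ of the edge $e$. We may therefore take $\varrho=0.18+\sqrt{1+0.18^2}$, for which $\varrho^{-2}<0.7$. The total quadrature error is at most $(Tp)^C\eta\,(1+\|\bc\|)$.

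At a node, $\det\bL_Q=1$ gives $W_Q=\det\big[\bPsi;\ \bP_Q\bL_Q^{-1}-\bPhi\big]$, where the semicolon separates the rows. The same holds for $Q'$, so
\[
W_Q-W_{Q'}=\det\begin{bmatrix}\bPsi\\\bP_Q\bL_Q^{-1}-\bP_{Q'}\bL_{Q'}^{-1}\end{bmatrix}.
\]
The second row is the residual \eqref{residual}, and the first is bounded by \eqref{nodes}. The Gauss weights are positive and sum to $|e|\leq4b$. So \eqref{wronski} shows that $|\mathcal{R}|$ obeys the bound stated in the lemma.

It remains to identify $\mathcal{R}$. With $\Delta_k:=\tilde A_k-A_k$,
\[
\bP_\infty-\bPhi=\begin{bmatrix}\dfrac{\Delta_1}{z}+\dfrac{\Delta_2}{z^2}&\ -\dfrac{\Delta_1}{z}+\dfrac{\Delta_2}{z^2}\end{bmatrix}+\mathrm{O}(z^{-3}).
\]
The choice $\bPsi=\bPhi$ gives $\mathcal{R}=-2\Delta_1$. For KdV, $\bPhi^\sharp=\begin{bmatrix}z+A_1&\ -z+A_1\end{bmatrix}+\mathrm{O}(z^{-1})$, and the choice $\bPsi=\bPhi^\sharp$ gives $\mathcal{R}=2(\Delta_2-A_1\Delta_1)$. Since $|A_1|\leq T^C$, the lemma follows.
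\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
The size of the problem follows from the counts of cells and edges. Comparing the minimizer $\bc$ of \eqref{LS} with $\bc_*$ gives
\[
\|\bH\bc-\bd\|+\eta\|\bc\|\leq(Tp)^C\eta .
\]
By Lemma~\ref{l:stable}, \eqref{uA}, and $|A_1|\leq T^C$, we get $|u_p-u|\leq(Tp)^C\,0.79^p$. This is at most $T^C(4/5)^p$ with a larger $C$.
\end{proof}

\subsection{Notes on performance}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
By part (1), some $p=\mathrm{O}(\Lambda)$ makes the discretization error at most $\epsilon/2$. Changing $\bH$ and $\bd$ by at most $\eta$ in norm changes the residual by at most $\eta(1+\|\bc\|)$. Both lemmas, and hence part (1), survive such a change. It is therefore enough to compute the entries with error $\ee^{-C\Lambda}$.

\emph{Integrals.} We need the gap integrals in \eqref{psi}, the numbers $\Omega_Q$, $g_Q$, and the values of $g$ and $\mathcal{C}_Q$ at the nodes. Each integrand is piecewise analytic, with a bounded number of known singular points. The real ones are bounded by integrable powers, and the others are at distance at least $\ee^{-C\Lambda}$ from $\mathbb{R}$. Discard intervals of length $\ee^{-C'\Lambda}$ about the real singular points, with $C'$ large. Divide the rest into $\mathrm{O}(\Lambda)$ panels, each shorter than a small fixed multiple of its distance to the singular points. The integrand is bounded by $\ee^{\mathrm{O}(\Lambda)}$ on a fixed Bernstein ellipse about each panel, so $\mathrm{O}(\Lambda)$ Gauss nodes per panel suffice. One integral thus costs $\mathrm{O}(\Lambda^2)$ operations. The Gauss rules are computed once, by bisection and the Legendre recurrence, in $\mathrm{O}(\Lambda^3)$ operations.

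\emph{The $g$-function.} The system for $q$ has bounded size and a bounded inverse, so one value of $v$ costs $\mathrm{O}(\Lambda^2)$ operations. Compute $|t|v-x$ at the band endpoints with error at most $\frac14$. Either the first or the last line of \eqref{cases} applies, or one of the computed values has modulus at most $\frac12$, or we obtain a sign change between consecutive endpoints. In the last case we bisect, stopping when the computed value has modulus at most $\frac12$. Until then, every computed sign is correct. Because $v$ is H\"older continuous, the bisection stops after $\mathrm{O}(\log T)$ steps, with $|x-x_*|\leq1$.

\emph{Other comparisons.} After doubling $K$ and halving $c_1$, the proofs are unchanged if the splitting test, the test $|n_j|\leq1$, and the test $|\kappa_j-z_Q|<2h_Q$ are decided only up to a factor of $\frac32$.

\emph{Linear algebra.} There are $\mathrm{O}(\Lambda^2)$ nodes, so assembling $\bH$ and $\bd$ costs $\mathrm{O}(\Lambda^4)$ operations. The normal equations $(\bH^*\bH+\eta^2\mathbb{I})\bc=\bH^*\bd$ are positive definite and of order $\mathrm{O}(\Lambda^2)$. By \eqref{nodes}, their condition number is $\ee^{\mathrm{O}(\Lambda)}$. Cholesky factorization is backward stable \cite[Chapter 10]{Higham}. It therefore solves them with error $\ee^{-C\Lambda}$ in $\mathrm{O}(\Lambda^6)$ operations on numbers of $\mathrm{O}(\Lambda)$ bits.
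\end{proof}

Writing down $(x,t)$ to within $\epsilon$ already takes on the order of $\Lambda$ bits, so the cost is polynomial in the length of the input. The theorem does not give a cost independent of $(x,t)$: the number of unknowns is $\mathrm{O}(\log T\cdot\log(T/\epsilon))$. We have not estimated $C$, which depends on the number of bands, and we make no claim about fixed double precision. Away from the transition regions, the methods of \cite{BBT25,BBT26} may well be faster in practice.

\begin{thebibliography}{99}

\bibitem{AH} B. Adcock and D. Huybrechs, \emph{Frames and numerical approximation}, SIAM Rev. 61 (2019), 443--473.

\bibitem{BBT25} C. Ballew, D. Bilman, and T. Trogdon, \emph{Efficient computation of soliton gas primitive potentials}, arXiv:2505.02029 (2025).

\bibitem{BBT26} C. Ballew, D. Bilman, and T. Trogdon, \emph{Long-time computations of KdV and mKdV soliton gases}, arXiv:2612.02725 (2026).

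\bibitem{BB} A. H. Barnett and T. Betcke, \emph{An exponentially convergent nonpolynomial finite element method for time-harmonic scattering from polygons}, SIAM J. Sci. Comput. 32 (2010), 1417--1441.

\bibitem{DKKZ} P. Deift, S. Kamvissis, T. Kriecherbauer, and X. Zhou, \emph{The Toda rarefaction problem}, Comm. Pure Appl. Math. 49 (1996), 35--83.

\bibitem{DVZ} P. Deift, S. Venakides, and X. Zhou, \emph{New results in small dispersion KdV by an extension of the steepest descent method for Riemann--Hilbert problems}, Int. Math. Res. Not. (1997), no. 6, 285--299.

\bibitem{DZZ} S. Dyachenko, D. Zakharov, and V. Zakharov, \emph{Primitive potentials and bounded solutions of the KdV equation}, Physica D 333 (2016), 148--156.

\bibitem{GGJM} M. Girotti, T. Grava, R. Jenkins, and K. McLaughlin, \emph{Rigorous asymptotics of a KdV soliton gas}, Comm. Math. Phys. 384 (2021), 733--784.

\bibitem{GGJMM} M. Girotti, T. Grava, R. Jenkins, K. McLaughlin, and A. Minakov, \emph{Soliton versus the gas: Fredholm determinants, analysis, and the rapid oscillations behind the kinetic equation}, Comm. Pure Appl. Math. 76 (2023), 3233--3299.

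\bibitem{GB} W. Gui and I. Babu\v{s}ka, \emph{The $h$, $p$ and $h$-$p$ versions of the finite element method in 1 dimension, Parts I--III}, Numer. Math. 49 (1986), 577--683.

\bibitem{Higham} N. J. Higham, \emph{Accuracy and Stability of Numerical Algorithms}, 2nd ed., SIAM, 2002.

\bibitem{OT} S. Olver and T. Trogdon, \emph{Nonlinear steepest descent and numerical solution of Riemann--Hilbert problems}, Comm. Pure Appl. Math. 67 (2014), 1353--1389.

\bibitem{Piorkowski} M. Piorkowski, \emph{Riemann--Hilbert theory without local parametrix problems: applications to orthogonal polynomials}, arXiv:1910.00564.

\bibitem{Rybkin} A. Rybkin, \emph{Continuous binary Darboux transformation as an abstract framework for KdV soliton gases}, arXiv:2512.12495 (2025).

\bibitem{Suret} P. Suret et al., \emph{Soliton gas: theory, numerics and experiments}, Phys. Rev. E 109 (2024), 061001.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

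\bibitem{Totik} V. Totik, \emph{Weighted Approximation with Varying Weight}, Lecture Notes in Mathematics 1569, Springer, 1994.

\bibitem{Trefethen} L. N. Trefethen, \emph{Approximation Theory and Approximation Practice}, SIAM, 2013.

\bibitem{Zakharov} V. E. Zakharov, \emph{Kinetic equation for solitons}, Sov. Phys. JETP 33 (1971), 538--541.

\end{thebibliography}

\end{document}
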